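\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcounter{casenum}
\newcommand{\case}[1]{\refstepcounter{casenum}\paragraph*{\textnormal{\textit{Case \arabic{casenum}: #1}}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Graphs of Bounded Treewidth Have\\ Unbounded Obstacle Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the obstacle number of a graph is not bounded by any function of its treewidth: for some constant $k$, graphs of treewidth at most $k$ require arbitrarily many obstacles. The growth is necessarily slow, as $(k\log n)^{O(k)}$ obstacles suffice for $n$ vertices.
\end{abstract}

\section{Preliminaries}

One way to describe a graph geometrically is by visibility. An \emph{obstacle representation} places the vertices at points in general position among disjoint closed polygons, the \emph{obstacles}, so that two vertices are adjacent exactly when the segment between them meets no obstacle. The \emph{obstacle number} of a graph is the least number of obstacles in such a representation.

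Alpert, Koch and Laison introduced this parameter in 2010 and used Ramsey theory to show that it is unbounded~\cite{akl}. Counting arguments~\cite{mpp,dm,bcg} later produced $n$-vertex graphs with obstacle number $\Omega(n/\log\log n)$. Balko, Cibulka and Valtr showed that $O(n\log n)$ obstacles always suffice, and $O(n)$ if the chromatic number is bounded~\cite{bcv}.

Graphs with a simple structure often need very few obstacles. One is enough for outerplanar graphs~\cite{akl} and for bipartite planar graphs~\cite{gov}. In 2022, Firman et al.\ proved that one is also enough for all graphs of treewidth~2, and asked about treewidth~3~\cite{firman}. A graph of treewidth~4 found by Berman et al.\ needs two~\cite{berman}. This leaves the question whether the obstacle number is bounded for each fixed treewidth. There are too few such graphs for the counting arguments to apply, and we know of no published lower bound that grows while the treewidth stays fixed.

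\paragraph*{Our results:}
We answer this question in the negative.

\begin{theorem}\label{thm:main}
There is a constant $k$ such that graphs of treewidth at most $k$ have arbitrarily large obstacle number.
\end{theorem}

In particular, excluding a fixed minor does not in general bound the obstacle number. On the other hand, the linear upper bound of~\cite{bcv} is far from tight for these graphs.

\begin{theorem}\label{thm:upper}
Every $n$-vertex graph of treewidth $k\ge1$ has obstacle number at most $(k\log n)^{O(k)}$.
\end{theorem}

Our proofs bear some resemblance to the gluing step that Biedl and Derka use for string representations~\cite{bd}. They split a graph along a separating edge and represent both sides so that the boundary vertices leave as vertical rays in a prescribed order. They then deform one side horizontally until the rays match. This costs nothing, since only the order matters. Theorem~\ref{thm:upper} also splits along separators and rescales the pieces, but pays new obstacles for every scale.

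In the proof of Theorem~\ref{thm:main}, a universal vertex, sent to infinity, attaches a vertical ray to every vertex, and the copies of a large clique are forced to appear in a prescribed order. We then show that gluing along such a clique leaves almost no freedom to deform, and we nest cliques so that deformation would be needed.

Several tools come from elsewhere. Observation~\ref{obs:two}(b) is a variant of the order claim for terrains~\cite{bkm}, and our coordinates are those of the Hilbert metric on an interval. Passing to fast-growing subsequences is a standard device (see~\cite{bm}).

\section{Obstacle Number and Treewidth}

We first define the graphs. Put $R=10^6$, $M=20R$ and $m=8M^2$. As $R>e\cdot 9!+1$, every 9-colouring of the edges of $K_R$ has a monochromatic triangle.

\begin{definition}[The graph $G(L,B,N)$]
Let $L>m$. Take a forest with $N$ roots, at depth $0$, in which every vertex of depth less than $BL$ has $N$ children. A vertex whose depth is a multiple of $L$ is a \emph{head}. The depths strictly between two consecutive multiples of $L$ form a \emph{block}.

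Join every vertex to its $m$ nearest proper ancestors and to the nearest head among its proper ancestors. Add vertices $q_0,\dots,q_m$, and join $q_i$ to all vertices of depth $i$ modulo $m+1$. Finally, add a vertex $p$ adjacent to all others.
\end{definition}

\begin{lemma}\label{lem:key}
For every $h$ there are $L,B,N$ such that $G(L,B,N)$ has obstacle number greater than $h$.
\end{lemma}

Section~\ref{sec:proof} is devoted to this lemma. We first prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each forest vertex, form a bag from that vertex, its adjacent ancestors, and $p,q_0,\dots,q_m$. After linking the roots, we have a tree decomposition of width at most $2m+3$. This does not depend on $L,B,N$, so Lemma~\ref{lem:key} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The graph has a tree decomposition of width at most $3k+2$ and depth $O(\log n)$~\cite{bod}. Ordering vertices by their highest bags gives a rooted forest of height $O(k\log n)$ in which edges join only ancestors to descendants, and each vertex is adjacent to at most $3k+2$ ancestors. The \emph{class} of a vertex records its depth and the depths of these ancestors. There are $(k\log n)^{O(k)}$ classes, all independent sets. Between two classes there is either no edge, or adjacency is the ancestor relation.

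Number the vertices $1,\dots,n$. If $w_1,w_2,\dots$ is the path from the root to $v$, put $x(v)=\sum_i w_i(4n)^{-i}$. A vertex $u$ whose path has $j$ vertices is an ancestor of a deeper vertex $v$ if $|x(u)-x(v)|\le\frac13(4n)^{-j}$. Otherwise it is not, and the difference is at least $\frac23(4n)^{-j}$.

Give each class a generic angle $\varphi$, and place its vertices $v$ on the unit circle at the angles $\varphi+\varepsilon x(v)$, for a small $\varepsilon>0$. Consider two classes, rotated to have angles $\pm\psi$ with $0<\psi<\pi/2$. A segment $uv$ between them meets the horizontal axis at
\[
\cos\psi-\tfrac{\varepsilon}{2}(x(u)-x(v))\sin\psi+O(\varepsilon^2).
\]
So two obstacles of size $O(\varepsilon)$ along this axis block exactly the non-edges between the classes. By genericity they meet no other edge. A segment within a class is almost tangent to the circle, so it starts in the unbounded face of the drawing. One more small obstacle per class blocks all such segments.
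\end{proof}

\section{Representations of $G(L,B,N)$}\label{sec:proof}

We now prove Lemma~\ref{lem:key}. Fix $h\ge2$. Let $L$ be large in terms of $h$, and $B$ large in terms of $h$ and $L$. Suppose that for every $N$ the graph has a representation with at most $h$ obstacles.

A \emph{branch} is a path from a root to a leaf, and \emph{many} means a number that tends to infinity with $N$. Given a colouring of the branches with a number of colours independent of $N$, we can take majorities from the leaves upwards. This leaves a subforest with many roots, many children at every inner vertex, and branches of one colour. We call this \emph{thinning}.

\subsection{Sectors}

Choose a generic set $O$ of $h$ points that meets every obstacle. The lines through $p$ and the points of $O$ divide the plane into open \emph{sectors}. For an edge $uv$ not containing $p$, let $\Delta(uv)$ be the triangle $puv$. Its \emph{content} is $O\cap\Delta(uv)$. Obstacles are connected and avoid the sides of these triangles, which gives the following.

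\begin{observation}\label{obs:content}
If edges $e,f$ have the same content, then no obstacle meets $\Delta(e)\setminus\Delta(f)$.
\end{observation}

A \emph{chart} is a projective transformation of an open half-plane with $p$ on its boundary that sends $p$ upwards to infinity. Rays from $p$ become vertical, counter-clockwise becomes left to right, and $\Delta(uv)$ consists of the points on or above the segment $uv$. For any two sectors that are not opposite, fix a chart containing both. For vertices in one sector, $u<v$ means that $u$ is to the left of $v$. Two vertex sets are \emph{independent} if they are disjoint and no edge joins them.

\begin{observation}\label{obs:two}
Let $uv$ and $u'v'$ be independent edges with the same content. Let $u,u'$ lie in one sector, and $v,v'$ in a non-opposite sector to its right.
\begin{enumerate}
\item[(a)] If $u<u'$, then $u'$ is below $uv$. If $v'<v$, then $v'$ is below $uv$.
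\item[(b)] If $u<u'$ and $v<v'$, then the edges cross and $u'v'$ has the larger slope. The points $v,v'$ are above the line $uu'$, and $u,u'$ are above the line $vv'$. The segment $uv'$ contains an obstacle point that lies in $\Delta(f)$ for every edge $f$ with this content.
\end{enumerate}
\end{observation}
\begin{proof}
If $u'\in\Delta(uv)$, then the interior of the non-edge $uu'$ lies in $\Delta(uv)\setminus\Delta(u'v')$ and is not blocked. This and its mirror image give (a). In (b), $u'$ is below $uv$ and $v$ is below $u'v'$, which gives the stated positions. The non-edge $uv'$ therefore lies in $\Delta(uv)\cup\Delta(u'v')$, and Observation~\ref{obs:content} applies to any point that blocks it.
\end{proof}

Thin the forest so that the following data are the same for all branches, each taken together with $q_0,\dots,q_m$: the sectors of the vertices, the contents of the edges, and the orientations of the triples $(p,y,z)$. Then pick one \emph{representative} branch in each tree. By Ramsey's theorem we keep many trees, numbered so that for $y,z$ on the representatives of trees $i<j$, the orientation of $(p,y,z)$ depends only on the depths of $y$ and $z$.

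\begin{lemma}\label{lem:sector}
Among any $m+1$ consecutive depths, at most four have their vertices in the same sector.
\end{lemma}
\begin{proof}
Two independent edges $ac,bd$ within a sector cannot satisfy $a<b<c<d$. Indeed, their contents are empty, so $b$ is below $ac$ and $c$ is below $bd$, and then $ad$ is not blocked.

Suppose that five of the depths share a sector. At each depth, the vertices on the representatives form a monotone sequence. Reversing the numbering if needed, three of these sequences are increasing. Let $(u_i)$ and $(v_i)$ be two of them. By the first paragraph, neither lies entirely before the other, so $u_i<v_j$ and $v_i<u_j$ for all $i<j$.

Let $q,q'\in\{q_0,\dots,q_m\}$ be the neighbours of the $u_i$ and the $v_i$, respectively. They are distinct. We choose the two sequences among the three so that $(p,q,u_i)$ and $(p,q',v_i)$ have the same orientation. After discarding the first and last index and possibly reflecting, all these points lie in one chart, with $q,q'$ to the left of the rest.

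For $1<i<j$, both $u_i$ and $v_i$ are below $qu_j$. Otherwise the non-edge from one of them to $u_j$ would lie in $\Delta(qu_j)\setminus\Delta(qu_1)$. Likewise both are below $q'v_j$.

Say $q'$ is to the left of $q$. If $v_4$ is below the line $q'q$, then $q$ is above the line $q'v_4$. Otherwise $v_4$, and hence $u_5$, is above the line $q'q$, and so $q'$ is above the line $qu_5$. Exchanging the two sequences in the second case, $q$ is above the line $q'v_i$ for some $i\in\{4,5\}$. Then $u_{i-1}$ is below $qv_i$. The part of the non-edge $qv_i$ between $q$ and the abscissa of $u_{i-1}$ lies in $\Delta(qu_{i-1})\setminus\Delta(qu_{i+1})$. The rest lies in $\Delta(q'v_i)\setminus\Delta(q'v_{i-2})$. So this non-edge is not blocked, a contradiction.
\end{proof}

\subsection{The order of the cliques}

A clique of at least five forest vertices is \emph{spread} if no two of them lie in equal or opposite sectors. Its \emph{type} lists the sectors of its vertices, in order of depth, and the contents of its edges. Its \emph{diagonals} are the edges whose ends are not consecutive in the cyclic order around $p$. In cliques $\sigma,\tau$ of one type, we write $u_\sigma,u_\tau$ for corresponding vertices and $e_\sigma,e_\tau$ for corresponding edges.

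\begin{lemma}\label{lem:order}
Let $\sigma,\tau$ be independent spread cliques of the same type. Then $u_\sigma<u_\tau$ for all $u$, or $u_\tau<u_\sigma$ for all $u$.
\end{lemma}
\begin{proof}
The diagonals form a connected graph, so it suffices to compare the ends of a diagonal $uv$. Some vertex $w$ has its sector between those of $u$ and $v$. If $u$ and $v$ disagree, then by symmetry we may assume that $u$ is on the left and that $u_\sigma<u_\tau$, $w_\sigma<w_\tau$ and $v_\tau<v_\sigma$.

By Observation~\ref{obs:two}, both $u_\sigma$ and $v_\sigma$ are above the line $w_\sigma w_\tau$. So $w_\tau$ is below $u_\sigma v_\sigma$. Also, $u_\sigma w_\tau$ contains an obstacle point $z\in\Delta(u_\tau w_\tau)$. Since $z\notin\Delta(u_\sigma v_\sigma)$, it is below $u_\tau v_\tau$. Both $u_\tau$ and $w_\sigma$ are below the line $u_\sigma w_\tau$, so $u_\tau v_\tau$ crosses this line upwards. Hence the non-edge $u_\sigma v_\tau$ passes above $u_\tau$ and $w_\sigma$. It runs below $u_\sigma v_\sigma$ by Observation~\ref{obs:two}(a).

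Its part to the left of $u_\tau$ thus lies in $\Delta(u_\sigma w_\sigma)\setminus\Delta(u_\tau w_\tau)$, and the rest lies in $\Delta(u_\tau v_\tau)\setminus\Delta(u_\sigma v_\sigma)$. So it is not blocked, a contradiction.
\end{proof}

We write $\sigma<\tau$ in the first case. By Observation~\ref{obs:two}(b), all other vertices of $\sigma$ and $\tau$ are on the same side of the line $w_\sigma w_\tau$ as $p$. Hence every vertex of $\sigma$ is extreme in $\sigma\cup\{p\}$. So $\sigma$ is a convex polygon whose cyclic order is its order around $p$.

\begin{lemma}\label{lem:window}
Let $\sigma<\tau$, and let $e=uv$ be a diagonal with $u$ on the left. Then $u_\sigma v_\tau$ contains a point $z^+$ that is above the line $e_\rho$ for every clique $\rho$ of this type. Likewise, $u_\tau v_\sigma$ contains a point $z^-$ below all these lines.
\end{lemma}
\begin{proof}
Observation~\ref{obs:two}(b) provides $z^+$. Let $z^-$ be an obstacle point on $u_\tau v_\sigma$. It is outside $\Delta(e_\sigma)$, hence outside every $\Delta(e_\rho)$. It remains to see that its abscissa is between those of $u_\rho$ and $v_\rho$. Take $w$ with its sector between those of $u$ and $v$. The segment $u_\tau v_\sigma$ passes above $w_\sigma$ and $w_\tau$. If $z^-$ is to the left of $w_\tau$, it is therefore in $\Delta(u_\tau w_\tau)$, and so in $\Delta(u_\rho w_\rho)$. In any case it is to the right of $u_\rho$. The other side is symmetric.
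\end{proof}

We now greedily select depths, called \emph{levels}, that are not multiples of $L$. Each is at most $8M$ beyond the previous one, and its sector is neither equal nor opposite to those of the previous $M-1$ levels. This is possible because Lemma~\ref{lem:sector} excludes at most $8(M-1)+1$ of the $8M$ candidates.

A \emph{chain} consists of the vertices of a branch on a run of at least $M$ consecutive levels. Any $M$ consecutive vertices of a chain form a spread clique. The \emph{cliques} of the chain are these, its diagonals are their diagonals, and its type is the list of their types. Since consecutive cliques overlap, Lemma~\ref{lem:order} also orders independent chains of one type.

Any vertex forms a spread clique with its descendants on five of the next six levels along a branch. Ignoring the last block from now on, we conclude that the order is \emph{lexicographic}: if $y<y'$ have equal depth, then at every greater depth the descendants of $y$ precede those of $y'$.

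Number the trees in this order, drop the first and last, and keep every third. Each remaining vertex lies between vertices of two discarded representatives. Therefore:
\begin{itemize}
\item[($*$)] The order of two vertices of one sector, in distinct trees $i$ and $j$, depends only on their depths and on whether $i<j$.
\end{itemize}

A \emph{strip} is a run of levels within a block whose first $2M+1$ levels $W$ and last $2M+1$ levels $W'$ satisfy the following. They are more than $m$ depths apart, their chains have the same type, and corresponding vertices have edges of the same content to the head. As $L$ is large, every block contains a strip. Fix one in each block other than the first and last. All chains on $W$ are independent of all chains on $W'$.

\begin{lemma}\label{lem:strip}
Consider a strip.
\begin{enumerate}
\item[(a)] If $a<b$ are heads at the start of its block, then all chains on $W$ or $W'$ descending from $a$ precede all those descending from $b$.
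\item[(b)] Let $U$ be a vertex on its first level. The chains on $W'$ descending from $U$ either all precede, or all follow, every chain on $W$ through $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take corresponding levels of $W$ and $W'$ whose sector is neither equal nor opposite to that of the heads. By symmetry the heads are on the left. Suppose that $y'<y$ are on these levels, where $y$ descends from $a$ and $y'$ from $b$. Let $y''$ be a descendant of $a$ on the level of $y'$, so $y''<y'$. Observation~\ref{obs:two}(b), applied to $ay''$ and $by'$, gives an obstacle point of $ay'$ in $\Delta(ay)$. But $y'$ is below $ay$ by Observation~\ref{obs:two}(a), a contradiction.

(b) By Lemma~\ref{lem:order} it suffices to compare $U$ with its descendant on the first level of $W'$. By our thinning, the outcome is the same for all branches.
\end{proof}

We mark one edge in $W$. A diagonal of a clique is \emph{long} if at least $2R$ vertices lie on each of its sides. A vertex is \emph{central} in a clique if more than $2R$ vertices lie on each side of the line through it and $p$. A central vertex has a long diagonal on each side of that line. At most $8R+2$ vertices are not central, since a tournament has at most $4R+1$ vertices of out-degree at most $2R$.

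Let $u$ be central in the clique that starts on the second level of $W$. Let $C$ be the clique that starts at $u$, and $C^+$ the next clique. As $M=20R$, some $v\in C$ is central in $C^+$ and leaves more than $2R$ vertices of $C$ on each side of $uv$. Put $g=uv$, and let $g'=u'v'$ be the corresponding edge in $W'$. Both are long. At $v$, the edge $g$ lies between the edges to the two cyclic neighbours of $u$ in $C$. These two are diagonals of $C$ and long diagonals of $C^+$.

\subsection{Frames}

A \emph{frame} is a pair of independent chains $\alpha<\omega$ of one type. A chain $\sigma$ of this type \emph{lies in} the frame if it is independent of both and $\alpha<\sigma<\omega$.

Let $e=uv$ be a diagonal, with $u$ on the left in its chart. The edges $e_\alpha,e_\omega$ have slopes $t_\alpha<t_\omega$ and cross at a point $o$. Define the \emph{Hilbert coordinate} of the interval $(t_\alpha,t_\omega)$ by
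\[
s_e(t)=\log\frac{t-t_\alpha}{t_\omega-t}.
\]
Let $t(z)$ be the slope of the line $oz$. For $\sigma$ in the frame, both $t(u_\sigma)$ and $t(v_\sigma)$ lie in $(t_\alpha,t_\omega)$ by Observation~\ref{obs:two}, and the slope of $e_\sigma$ lies between them. We write $s_e(u_\sigma)$, $s_e(v_\sigma)$ and $s_e(\sigma)$ for the coordinates of these three slopes, and call them the \emph{readings} of $e_\sigma$.

\begin{observation}\label{obs:inter}
If $\sigma<\rho<\tau$ are pairwise independent copies, within the frame, of a clique with diagonal $e$, then every reading of $e_\sigma$ is smaller than every reading of $e_\tau$.
\end{observation}
\begin{proof}
The line $u_\sigma v_\tau$ is below $e_\alpha$ at $u_\sigma$, below $e_\omega$ at $v_\tau$, and above both at $z^+$. So it passes above $o$, which means $t(u_\sigma)<t(v_\tau)$. Using $z^-$, we get $t(v_\sigma)<t(u_\tau)$ in the same way. Apply this also to $\sigma,\rho$ and to $\rho,\tau$.
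\end{proof}

So the readings at the two ends of an edge interleave. Next we relate the readings at one vertex.

\begin{lemma}\label{lem:vertex}
Fix a frame, and diagonals $l,e,r$ of one clique at a vertex $w$, with $e$ between $l$ and $r$. Each copy of $w$ in the frame has one of $16$ \emph{patterns}, and at this copy
\[
|s_e-\varepsilon_l s_l-\varepsilon_r s_r-c|\le\log16,
\]
where $\varepsilon_l,\varepsilon_r\in\{0,1\}$ and $c$ depend only on the pattern. The increments $\delta_l,\delta_e,\delta_r$ of these readings between two copies of $w$ satisfy:
\begin{enumerate}
\item[(a)] $|\delta_e|\le2\max(|\delta_l|,|\delta_r|)$. If $p$ lies between $l$ and $r$, the same bound holds for the Hilbert coordinate of the abscissa of $w$ between those of $w_\alpha$ and $w_\omega$.
\item[(b)] If the copies have the same pattern, $\delta_l,\delta_r>0$ and $\varepsilon_l=1$, then $\delta_e\ge\delta_l/4$. The same holds with $l$ and $r$ exchanged.
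\end{enumerate}
\end{lemma}
\begin{proof}
Take affine coordinates in the original plane with $w_\alpha=(0,0)$, $w_\omega=(1,0)$ and $p$ in $y>0$. For $f\in\{l,e,r\}$, the lines $f_\alpha$ and $f_\omega$ are the zero sets of functions $P_f=x-k_fy$ and $Q_f=1-x+k'_fy$. Both are positive at the copies of $w$, where $s_f=\log(P_f/Q_f)$ up to an additive constant.

The sequences $k_l,k_e,k_r$ and $k'_l,k'_e,k'_r$ are strictly monotone in the same direction. Hence $P_e$ is a convex combination of $P_l,P_r$, and $Q_e$ is one of $Q_l,Q_r$. Moreover, with $\gamma=(k_r-k_l)/(k'_r-k'_l)>0$ we have $P_l+\gamma Q_l=P_r+\gamma Q_r=:Z$. Put $X=P_l/Z$ and $Y=P_r/Z$. Then, up to additive constants,
\[
s_l=\log\frac{X}{1-X},\qquad s_r=\log\frac{Y}{1-Y},\qquad
s_e=\log\frac{aX+a'Y}{b(1-X)+b'(1-Y)}
\]
with constants $a,a',b,b'>0$. This gives (a); for its second part, use the lines $pw_\alpha,pw_\omega$ in place of $e_\alpha,e_\omega$.

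The pattern records the larger term of the numerator, the larger term of the denominator, and whether $X\le\frac12$ and $Y\le\frac12$. Suppose $aX\ge a'Y$. Within a factor~4, the numerator is then a constant times $e^{s_l}$ if $X\le\frac12$, and a constant otherwise. If $b(1-X)$ is the larger term of the denominator, then within a factor~4 the denominator is a constant times $e^{-s_l}$ if $X>\frac12$, and a constant otherwise. The same holds for $Y$, and the displayed estimate follows.

For (b), note that the numerator increases and the denominator decreases. Suppose $\varepsilon_l=1$ comes from the numerator. Since $X\le\frac12$, it grows by a factor $\lambda\ge e^{\delta_l/2}$. So the numerator grows by a factor of at least $(1+\lambda)/2\ge e^{\delta_l/4}$. The denominator is treated in the same way, starting from the later copy.
\end{proof}

A pattern is \emph{degenerate} if $\varepsilon_l=\varepsilon_r=0$. We also need to compare different frames.

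\begin{observation}\label{obs:change}
Let $s,s'$ be the Hilbert coordinates of two intervals. Let $J$ be an interval whose neighbourhoods of radius $1$ with respect to $s$ and to $s'$ lie in both. Then $|s'-s-c|\le2$ and $\frac13\le ds'/ds\le3$ on $J$, where $c$ depends only on the two intervals.
\end{observation}
\begin{proof}
Let the intersection of the two intervals be given by $a<s<b$, where $a,b$ may be infinite. Its Hilbert coordinate is $s+\log(1-e^{a-s})-\log(1-e^{s-b})$ plus a constant. On $J$, the two logarithms contribute at most $1$, and the derivative lies in $[1,3]$. The same holds for $s'$.
\end{proof}

\begin{lemma}\label{lem:frames}
After thinning, there are a tree $T$, two strips $S_1,S_2$ of the same type with $S_1$ in an earlier block, a frame $F$ for this type, and a frame $F_0$ for the run of all levels, such that:
\begin{enumerate}
\item[(a)] The respective chains of $T$ lie in these frames. Their patterns are non-degenerate and the same for all branches. In $F$, they are also the same for $S_1$ and $S_2$.
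\item[(b)] For either frame and either strip, $s_g$ and $s_{g'}$ satisfy Observation~\ref{obs:change} on an interval that contains the slopes of all copies of $g$ and $g'$ in $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call pairwise independent chains $\Sigma_1<\dots<\Sigma_n$ \emph{sparse} if, in the frame $(\Sigma_1,\Sigma_n)$, we have $s_e(\Sigma_{i+1})-s_e(\Sigma_i)>10$ for all diagonals $e$ and $1<i<n-1$. Every long sequence has a long sparse subsequence. Indeed, by Ramsey's theorem we may assume for each $e$ that $t'-t\le t''-t'$ holds for all triples of slopes $t<t'<t''$, or for none. Then distances from earlier terms at least double at each step, or distances to later terms at least halve. Now keep every twentieth term.

Gap $i$ consists of the chains between $\Sigma_i$ and $\Sigma_{i+1}$ that are independent of the whole sequence. It is \emph{good} if $3\le i\le n-3$ and no chain in it has a degenerate pattern. A degenerate pattern determines a reading of $e$ up to $\log16$. So by Observation~\ref{obs:inter}, for given $l,e,r$ it cannot occur in gaps $i$ and $j\ge i+4$. The number of gaps that are not good is thus bounded in terms of the length of the chains.

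By ($*$), two strips of one type are related in one of two ways when we compare chains from distinct trees. They are \emph{separated} if the order is decided by the strip, and \emph{interleaved} if it is that of the trees. As $B$ is large, there is a set of strips of one type, as large as we wish in terms of $L$, that are pairwise separated or pairwise interleaved.

If they are separated, list them in their order, take one chain from every second strip, using distinct trees, and extract a sparse sequence. Every gap contains the chains of some unused strip in all unused trees. Keep one such strip for each good gap.

If they are interleaved, take a chain of one fixed strip from every second tree, and extract a sparse sequence. Every gap contains the chains of all the strips in some unused tree. Keep one such tree for each good gap.

Either way, the ends of the sequence give $F$. We are left with many trees and with more strips than there are assignments of patterns to a chain. Take a branch from every second remaining tree and extract a sparse sequence. Its ends give $F_0$. Let $T$ be a remaining tree in a good gap, and thin it so that all patterns are the same for all branches. Two of the strips have the same patterns in $F$, which proves (a).

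For (b), consider either sparse sequence together with a chain of $T$ on the strip. By Lemma~\ref{lem:strip}(a) and ($*$), both the $W$-part and the $W'$-part of each of these chains precede both parts of every later one. So the slopes of $g$ and $g'$ in $T$ lie between those of $g$ in $\Sigma_3$ and $\Sigma_{n-2}$. The domain of $s_{g'}$ contains the slopes of $g$ in $\Sigma_2$ and $\Sigma_{n-1}$. This leaves a margin of $10$ with respect to $s_g$, and symmetrically with respect to $s_{g'}$.
\end{proof}

\subsection{Rigidity}

To avoid tracking constants, we pass to an ultraproduct over $N$ along a non-principal ultrafilter. Levels, types and patterns range over finite sets, so they become fixed. Coordinates become hyperreal numbers, and all inequalities above remain valid. A number is \emph{finite}, written $O(1)$, if its absolute value is below some ordinary integer. We write $a\ll b$ if $n|a|<|b|$ for all ordinary integers $n$.

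An ultraproduct of finite linear orders of unbounded size contains a copy of $\mathbb R$. So we may restrict $T$ to a subtree in which the children of every inner vertex are ordered like $\mathbb R$. The order at each positive depth is then dense, so the middle clique in Observation~\ref{obs:inter} always exists. We will also use the following:
\begin{itemize}
\item[($**$)] Among uncountably many sets placed one after another in an interval of length $\delta>0$, there is one in which all distances are $\ll\delta$.
\end{itemize}
Indeed, for each $n$, at most $n$ of the sets contain a distance of at least $\delta/n$.

The size of the cliques is used in the next lemma.

\begin{lemma}\label{lem:polygon}
Let $\sim$ be an equivalence relation on the diagonals of a chain. Suppose that in each of its cliques:
\begin{enumerate}
\item[(i)] if $e$ lies between $l$ and $r$ at a vertex and $l\sim r$, then $e\sim l$;
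\item[(ii)] any $R$ pairwise non-consecutive vertices contain a triangle with equivalent sides.
\end{enumerate}
Then all long diagonals are equivalent.
\end{lemma}
\begin{proof}
Consider one clique. By (ii), every arc of $2R$ consecutive vertices contains such a triangle. Call its middle vertex the \emph{centre} of the arc. By (i), all edges from the centre to vertices outside the arc belong to one class. Disjoint arcs give the same class, because of the edge between their centres. Any two arcs are disjoint from a third, so all arcs give the same class.

A long diagonal $uv$ has an arc on each side. It lies between the edges from $u$ to their centres, so it belongs to this class too. Finally, consecutive cliques have a long diagonal in common.
\end{proof}

An \emph{open interval} of $T$ is a non-empty convex set of vertices of one depth with no first or last element. For an open interval $I$ of depth $j$, consider a diagonal $e$ of a clique whose depths are all at least $j$. Take the differences $s_e(\sigma)-s_e(\tau)$ over branches $\sigma,\tau$ through $I$. Let $\Gamma_e(I)$ be the set of numbers bounded in absolute value by a finite multiple of such a difference. This is a convex additive subgroup, and any two convex subgroups are comparable by inclusion.

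By Observation~\ref{obs:inter}, we get the same group from the readings at either end of $e$. It also suffices to use branches through distinct vertices of $I$.

\begin{lemma}\label{lem:groups}
Fix $F_0$, or $F$ and one of the two strips. Then $\Gamma_e(I)$ is the same group $\Gamma(I)$ for all long diagonals $e$ of cliques whose depths are at least $j$.
\end{lemma}
\begin{proof}
If $e$ lies between $l$ and $r$, then by Lemma~\ref{lem:vertex} and non-degeneracy, $\Gamma_e$ contains one of $\Gamma_l,\Gamma_r$ and is contained in the larger. So around each vertex, counter-clockwise, the groups form a monotone sequence. Among five pairwise non-consecutive vertices, three have the same direction of monotonicity. Call them $1,2,3$ in counter-clockwise order. Then $\Gamma_{12}\subseteq\Gamma_{13}\subseteq\Gamma_{23}\subseteq\Gamma_{12}$, or the reverse inclusions hold. Hence Lemma~\ref{lem:polygon} applies to equality of the groups.
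\end{proof}

\begin{lemma}\label{lem:infinite}
In either frame, if $I$ is an open interval of heads at the start of the block of $S_1$ or $S_2$, then $\Gamma(I)$ contains an infinite number.
\end{lemma}
\begin{proof}
Suppose not. Work in the chart of $g=uv$, with the crossing $o$ of $g_\alpha$ and $g_\omega$ as origin. We consider only copies of $g$ and $g'$ that descend from $I$, and we read both with $s_g$. By Lemma~\ref{lem:strip}(a), each such copy of $g'$ lies between two such copies of $g$. So all their readings are at finite distance from each other. On this range, $ds_g/dt$ varies by a finite factor.

Both $u$ and $v$ are central. By Lemma~\ref{lem:vertex}(a), the Hilbert coordinates of their abscissae vary by a finite amount. Since $o$ lies between $u_\omega$ and $v_\alpha$, the horizontal distance $a$ from $o$ to a copy of $u$ or $u'$ varies by a finite factor. So does the distance $b$ to a copy of $v$ or $v'$. The line through a left end $y$ and a right end $z$ has slope between $t(y)$ and $t(z)$, and its height at $o$ is
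\begin{equation}\label{eq:height}
H(yz)=\frac{ab}{a+b}\,\bigl(t(z)-t(y)\bigr).
\end{equation}

Fix one copy $y$ of $u$, and let $I'$ be its set of children. Take two copies of $g'$ that descend from distinct children, and let $\delta>0$ be the $s_g$-distance between their slopes. By Lemmas~\ref{lem:frames}(b) and~\ref{lem:groups}, $\delta\in\Gamma(I')$. At $v$, the edge $g$ lies between two long diagonals of $C^+$. So by Lemma~\ref{lem:vertex}(b), two copies of $v$ descending from $y$ have $s_g$-readings whose difference is not $\ll\delta$. For one of them, say $z$, the difference $s_g(z)-s_g(y)$ is not $\ll\delta$.

By ($**$), some child of $y$ has all the copies of $g'$ descending from it at distances $\ll\delta$. Take two of these, in independent cliques $\sigma<\tau$. By Observation~\ref{obs:inter}, all their readings are also at distances $\ll\delta$.

Suppose $H(yz)>0$, and let $f$ be the non-edge $u'_\sigma v'_\tau$. Then~\eqref{eq:height} gives $H(f)\ll H(yz)$. View lines as graphs of affine functions. The slopes of $f$ and $yz$ are at finite Hilbert distance. So for $\rho=\alpha$ or $\rho=\omega$, the line $f$ is parallel to
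\[
\lambda\cdot yz+(1-\lambda)\cdot g_\rho,
\]
where $0<\lambda\le1$ and $1/\lambda$ is finite. This line has height $\lambda H(yz)$ at $o$, so it lies above $f$. But by Lemma~\ref{lem:window}, $f$ contains a point above both $yz$ and $g_\rho$, a contradiction. If $H(yz)<0$, use $f=u'_\tau v'_\sigma$ and the point $z^-$ instead.
\end{proof}

In both frames, every copy of $g$ or $g'$ in $T$ therefore has copies of $g$ at infinite distance on both sides. By Observation~\ref{obs:change}, distances between the slopes of these edges within one strip agree in $F$ and $F_0$ up to $O(1)$.

From now on, $\Gamma$ refers to $F_0$ and coordinates refer to $F$. For a branch $\sigma$ of $T$, let $s_i(\sigma)$ and $s_i^*(\sigma)$ be the $s_g$-coordinates of the slopes of its copies of $g$ and $g'$ in $S_i$. Let $j_i$ be one more than the first depth of $S_i$. The next lemma says that passing from $g$ to $g'$ can deform the coordinate only by an affine map, and that both strips must use the same map.

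\begin{lemma}\label{lem:affine}
There is a map $\Phi(s)=\kappa s+c$, with $\kappa$ an ordinary positive rational, such that for $i=1,2$ and all branches $\sigma<\tau$ that differ at depth $j_i$,
\[
\Phi(s_i(\sigma))\le s_i^*(\tau)+O(1)\qquad\text{and}\qquad
s_i^*(\sigma)\le\Phi(s_i(\tau))+O(1).
\]
\end{lemma}
\begin{proof}
Drop the first level of the strips. Write $e\sim f$ if one map $\Phi$ of this form satisfies these inequalities in both strips, with $s_e$ and $s_f$ in place of $s_i$ and $s_i^*$. Since the order is dense, this is an equivalence relation. By Observation~\ref{obs:inter}, it does not matter which readings we use.

The estimates of Lemma~\ref{lem:vertex} hold with the same $\varepsilon_l,\varepsilon_r,c$ in both strips, and $(\varepsilon_l,\varepsilon_r)\ne(0,0)$. This gives condition (i) of Lemma~\ref{lem:polygon}.

For (ii), express each diagonal at a vertex in terms of the two outermost diagonals there. This gives it a label $(1,0)$, $(0,1)$ or $(1,1)$ at that vertex, and diagonals with equal labels at a vertex are equivalent. Number the $R$ given vertices, and colour each pair $a<b$ by its labels at $a$ and at $b$. There are nine colours, so some triangle $a<b<d$ is monochromatic. Then $ab\sim ad$ because of $a$, and $ad\sim bd$ because of $d$.

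Hence $g\sim g'$. By Lemma~\ref{lem:frames}(b), replacing $s_{g'}$ by $s_g$ changes $c$ by the same amount in both strips.
\end{proof}

\subsection{The contradiction}

Every open interval $I$ of depth $j_1$ or $j_1+1$ has an open interval of heads of $S_2$ among its descendants. So $\Gamma(I)$ contains an infinite number. For a vertex $w$ of depth $j_1$, write $\Gamma(w)$ for the group of its set of children. We record three facts.
\begin{enumerate}
\item[(1)] If $\sigma<\tau$ have different heads for $S_i$, then $\Phi(s_i(\sigma))<s_i(\tau)$ and $s_i(\sigma)<\Phi(s_i(\tau))$.
\item[(2)] Let $U$ be on the first level of $S_1$. Then $\Phi(s_1(\sigma))>s_1(\tau)$ for all branches $\sigma,\tau$ through $U$, or $\Phi(s_1(\sigma))<s_1(\tau)$ for all of them.
\item[(3)] If $\sigma$ passes through a vertex $w$ of depth $j_1$, then $\Phi(s_2(\sigma))-s_2(\sigma)\in\Gamma(w)$.
\end{enumerate}

For (1), insert branches $\sigma<\rho<\rho'<\tau$ with four distinct heads. Lemmas~\ref{lem:affine}, \ref{lem:strip}(a) and~\ref{lem:infinite} give
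\[
\Phi(s_i(\sigma))\le s_i^*(\rho)+O(1)\le s_i(\rho')+O(1)<s_i(\tau).
\]
The other inequality is symmetric.

For (2), suppose that the chains on $W'$ follow those on $W$ in Lemma~\ref{lem:strip}(b). Take $\rho<\rho'<\sigma$ through distinct children of $U$. As $s_1^*(\rho')-s_1^*(\rho)$ is infinite,
\[
\Phi(s_1(\sigma))\ge s_1^*(\rho')-O(1)>s_1^*(\rho)>s_1(\tau).
\]
The other case is symmetric. For (3), apply (1) to branches through $w$ whose heads for $S_2$ lie on either side of the head of $\sigma$.

\case{$\kappa=1$.}
By (3), $c\in\Gamma(w)$ for every $w$ of depth $j_1$. By (2), $c\ne0$ and the values of $s_1$ on the branches through a fixed $U$ differ by less than $|c|$. By ($**$), some child $w$ of $U$ has all elements of $\Gamma(w)$ $\ll c$. This is a contradiction.

\case{$\kappa\ne1$.}
Translate the coordinate so that $\Phi(s)=\kappa s$. By (3), $s_2(\sigma)\in\Gamma(w)$ whenever $\sigma$ passes through $w$. Hence the open interval $I$ between any two vertices $w_1<w_2$ of depth $j_1$ satisfies
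\begin{equation}\label{eq:union}
\Gamma(I)\subseteq\Gamma(w_1)\cup\Gamma(w_2).
\end{equation}

Take $U_1<U_2$ on the first level of $S_1$, with different heads. By (2), the values of $s_1$ on the branches through $U_i$ are non-zero, have one sign, and agree within a factor $\max(\kappa,1/\kappa)$. Let $\delta_i$ be the absolute value of one of them. By ($**$), $U_i$ has a child $w_i$ for which all elements of $\Gamma(w_i)$ are $\ll\delta_i$.

Choose a branch $\sigma$ through a child of $U_1$ after $w_1$, and a branch $\tau$ through a child of $U_2$ before $w_2$. Both pass through $I$, so~\eqref{eq:union} gives $s_1(\tau)-s_1(\sigma)\ll\max(\delta_1,\delta_2)$. Thus $s_1(\tau)/s_1(\sigma)$ is infinitesimally close to $1$. But (1) says that $\kappa s_1(\sigma)<s_1(\tau)$ and $s_1(\sigma)<\kappa s_1(\tau)$, which is impossible for an ordinary rational $\kappa\ne1$.

\medskip
Both cases are contradictory. This establishes Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:main}.

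\section{Conclusions and Outlook}

Bounded treewidth does not imply bounded obstacle number, although it keeps the obstacle number polylogarithmic. Two quantitative questions remain.

Our graphs have treewidth below $10^{16}$, and we have not tried to reduce this constant. One obstacle suffices for treewidth~2~\cite{firman}. What is the smallest treewidth for which the obstacle number is unbounded? Lemma~\ref{lem:polygon} needs large cliques, so a value as small as 3 or 4 would require a different argument. For the same reason, our lower bound says nothing about planar graphs.

The second question is the rate of growth. We use Ramsey's theorem and an ultraproduct, and obtain no explicit lower bound in terms of $n$. Are there graphs of bounded treewidth that need $(\log n)^{c}$ obstacles for some $c>0$?

\end{document}
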